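\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,times,fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\e}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\sRHom}{\operatorname{R}\!\mathcal{H}om}
\newcommand{\RH}{\operatorname{RH}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\op}{\mathrm{op}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
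\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Curves of Superpotentials and the Growth of Calabi-Yau Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a family of Koszul Calabi-Yau superpotentials of degree $n$ over the projective line gives rise to a single such superpotential of degree $n+1$ on a finite quiver. Applied to Sklyanin algebras, this produces noetherian prime Koszul Calabi-Yau algebras of global dimension $4$ and Gelfand-Kirillov dimension $6$. Tensor products make the gap arbitrarily large. So the equality of these two dimensions and the Cohen-Macaulay property, both expected of noetherian Artin-Schelter regular algebras, fail for noetherian quiver algebras. A cubic example needs only two vertices and five arrows. Finally, we obtain infinitely many derived equivalence classes of $3$-representation infinite algebras with six simple modules and noetherian preprojective algebra.
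\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $Q$ be a finite quiver and let $\Gamma$ be a graded quotient of its path algebra $\C Q$. Following Ginzburg \cite{Gi}, call $\Gamma$ \emph{Calabi-Yau of dimension $d$} if it is perfect as a bimodule and
\[
\RHom_{\Gamma^e}(\Gamma,\Gamma^e)\cong\Gamma[-d].
\]
Bocklandt, Schedler and Wemyss \cite{BSW}, extending work of Dubois-Violette \cite{DV} on one vertex, proved that a Koszul algebra with this property is a derivation-quotient algebra $\cD(\omega,d-2)$. That is, its relations are the derivatives of order $d-2$ of a superpotential $\omega$ of degree $d$. Their main examples are the McKay algebras $\C[V]\#G$, the Sklyanin algebras, and smash products of the latter with finite groups.

These algebras serve as noncommutative polynomial rings in $d$ variables, and a basic problem is how far the analogy goes. For one vertex the problem goes back to Artin and Schelter \cite{AS}; see \cite{Ro} for a survey. A noetherian regular algebra of global dimension $d$ is expected to have Gelfand-Kirillov dimension $d$. More strongly, it is expected to be \emph{Cohen-Macaulay}, meaning that
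\begin{equation}\label{cm}
\min\{j:\Ext^j_\Gamma(M,\Gamma)\neq0\}+\GK M=\GK\Gamma
\end{equation}
for every nonzero finitely generated module $M$. With one vertex, the equality of dimensions is known for $d\le3$ \cite{AS,ATV,St} and for PI algebras \cite{SZ}. The study of growth on several vertices was begun by Reyes and Rogalski \cite{RR}, and the equality holds for all the examples just mentioned.

Our main result is that it fails for noetherian algebras in the setting of \cite{BSW}.

\begin{theorem}\label{main}
There is a superpotential $\Omega$ of degree $4$ on a quiver with six vertices such that $\cD(\Omega,2)$ is Koszul, Calabi-Yau of dimension $4$, noetherian and prime, and has Gelfand-Kirillov dimension $6$.

More generally, let $d\le g\le 3d/2$ be positive integers with $g-d$ even. Then there is a noetherian prime Koszul Calabi-Yau algebra of global dimension $d$ and Gelfand-Kirillov dimension $g$. It is not Cohen-Macaulay if $g>d$.
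\end{theorem}

The parity condition is necessary (Lemma \ref{parity}). If cubic relations are allowed, there is a much smaller example.

\begin{theorem}\label{small}
Let $Q$ have vertices $0,1$, arrows $x,y,z$ from $0$ to $1$, and arrows $s_0,s_1$ from $1$ to $0$. Let $\Gamma$ be the quotient of $\C Q$ by the six relations
\begin{align*}
s_0xs_1&=s_1xs_0, & ys_0z+zs_1y+x(2s_0+3s_1)x&=0,\\
s_0ys_1&=s_1ys_0, & zs_0x+xs_1z+y(2s_0+3s_1)y&=0,\\
s_0zs_1&=s_1zs_0, & xs_0y+ys_1x+z(2s_0+3s_1)z&=0.
\end{align*}
Then $\Gamma$ is a noetherian prime Calabi-Yau algebra of global dimension $4$, and $\GK\Gamma=6$.
\end{theorem}

Both examples come from the moduli of superpotentials. We start with a family of regular superpotentials of degree $n$ parametrized by $\PP^1$, which defines a sheaf of graded algebras $\cA$ (\S\ref{families}). After twisting $\cA$ by line bundles, we take its sections with coefficients in the endomorphisms of $\cO\oplus\cO(1)$. The result is always Calabi-Yau of dimension $n+1$, and for a suitable twist it is Koszul (\S\ref{koszul}). It is noetherian when $\cA$ is, and its growth is governed by the degrees of the vector bundles $\cA_m$ as well as their ranks (\S\ref{growth}). The three-dimensional Sklyanin algebras are parametrized by a projective plane minus finitely many points, so they form non-constant complete families. In such a family $\cA_m$ has rank of order $m^2$ but degree of order $m^5$, and this accounts for the excess growth (\S\ref{sklyanin}). As a further application we show that, for a fixed number of vertices, there are infinitely many numerical types (Corollary \ref{unbounded}).

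Several ingredients have precedents. Calabi-Yau algebras are commonly built from tilting bundles and helices \cite{BP,BS,Ke}. For a constant family over a polynomial ring, our construction gives a rolled-up helix algebra of $\PP^1\times\PP^{n-1}$. The noetherian arguments follow Artin and Van den Bergh \cite{AV}. Excess growth is known for twisted homogeneous coordinate rings of surfaces with a parabolic automorphism \cite{AV,Kee}, and translation on the point schemes of our families is an automorphism of that kind. Those rings, however, have infinite global dimension. Rogalski and Sierra \cite{RS} used a birational map of a surface to construct noetherian Koszul algebras of global dimension $4$. Their algebras have Gelfand-Kirillov dimension $4$ and are not Gorenstein. We know of no earlier noetherian, locally finite, graded Calabi-Yau algebra whose two dimensions differ.

We do not settle the original question of Artin and Schelter, which concerns one vertex. Theorem \ref{small} shows that any proof of it must use an argument that breaks down for two vertices; see Remark \ref{onevertex}.

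\section{Potentials in families}\label{families}

We work over $\C$. Modules are right modules, and paths are composed from left to right. We write $\RH$ for the derived functor of global sections.

\subsection{Regular superpotentials}
Let $S$ be a finite product of copies of $\C$, let $U$ be a finite-dimensional $S$-bimodule, and let $n\geq2$. A \emph{superpotential} of degree $n$ is an element $\omega\in U^{\otimes n}$ which commutes with $S$ and is multiplied by $(-1)^{n-1}$ under cyclic rotation. Let $W_k\subset U^{\otimes k}$ be the span of its derivatives of order $n-k$, and put $A=\cD(\omega,n-2)=T_SU/\langle W_2\rangle$. In \cite[\S6]{BSW} there is attached to $\omega$ a complex of bimodules
\begin{equation}\label{wcplx}
0\to A\otimes_SW_n\otimes_SA\to\dots\to A\otimes_SW_1\otimes_SA\to A\otimes_SW_0\otimes_SA\to0 .
\end{equation}
Each differential is a signed sum of the two maps that move an outer tensor factor of $W_k$ into $A$. We say that $\omega$ is \emph{regular} if \eqref{wcplx} is a resolution of $A$.

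\begin{theorem}[{\cite[Theorem 6.2, Lemma 6.4]{BSW}}]\label{bsw}\
\begin{itemize}
\item[(i)] Contraction with $\omega$ gives isomorphisms $W_k^*\cong W_{n-k}$. Up to signs depending only on $k$ and $n$, these identify \eqref{wcplx} with its bimodule dual.
\item[(ii)] A quadratic algebra is Koszul and Calabi-Yau of dimension $n$ if and only if it is $\cD(\omega,n-2)$ for a regular superpotential $\omega$ of degree $n$.
\end{itemize}
\end{theorem}

For regular $\omega$ we have $W_0=S$ and $W_1=U$, and $W_\bullet\otimes_SA$ is the minimal resolution of $S$.

\subsection{Potentials over the projective line}
Let $V$ be a finite-dimensional vector space, and write $\cO=\cO_{\PP^1}$.

\begin{definition}
A \emph{regular family of degree $e$} is an element $\omega\in V^{\otimes n}\otimes H^0(\cO(e))$ such that
\begin{itemize}
\item the value $\omega_p$ at each $p\in\PP^1$ is a regular superpotential, and
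\item the Hilbert series of $A_p=\cD(\omega_p,n-2)$ does not depend on $p$.
\end{itemize}
\end{definition}

Given such a family, let $\cW_k$ be the image of the contraction map $(V^*)^{\otimes(n-k)}\otimes\cO(-e)\to V^{\otimes k}\otimes\cO$. Thus $\cW_n\cong\cO(-e)$. Let
\[
\cA=\bigoplus_{m\ge0}\cA_m=(T V\otimes\cO)/\langle\cW_2\rangle .
\]
This is a sheaf of graded $\cO$-algebras with fibres $A_p$. Put
\[
r(t)=\sum_k(-1)^k(\rk\cW_k)\,t^k,\qquad \delta(t)=\sum_k(-1)^k(\deg\cW_k)\,t^k .
\]

\begin{lemma}\label{bundles}\
\begin{itemize}
\item[(i)] Each $\cA_m$ is a vector bundle, each $\cW_k$ is a subbundle of $V^{\otimes k}\otimes\cO$, and $\cA\otimes\cW_\bullet\otimes\cA$ is a resolution of $\cA$.
\item[(ii)] We have $\cW_k^*(-e)\cong\cW_{n-k}$, and $\cW_k$ is a sum of line bundles $\cO(-b)$ with $0\le b\le e$.
\item[(iii)] We have $\sum_m(\rk\cA_m)t^m=1/r(t)$ and $\sum_m(\deg\cA_m)t^m=-\delta(t)/r(t)^2$.
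\end{itemize}
\end{lemma}

\begin{proof}
(i) The fibres of $\cA_m$ have constant dimension, so $\cA_m$ is locally free. The Hilbert series of $A_p$ determines the dimensions of the spaces $W_k$ for $\omega_p$, so the contraction maps have constant rank. In each degree, the augmented complex $\cA\otimes\cW_\bullet\otimes\cA\to\cA$ is a bounded complex of vector bundles that is exact on every fibre. Hence it is exact.

(ii) The contraction map $\cW_k^*(-e)\to\cW_{n-k}$ is an isomorphism on fibres by Theorem \ref{bsw}(i). Both $\cW_k$ and $\cW_{n-k}$ embed in trivial bundles, so their summands have degree at most $0$. This gives the two bounds on $b$.

(iii) In the same way as in (i), $\cW_\bullet\otimes\cA$ resolves $\cO$. So $\sum(-1)^k[\cW_k]t^k$ and $\sum[\cA_m]t^m$ are mutually inverse in $K_0(\PP^1)[[t]]$. Now take ranks and degrees.
\end{proof}

\subsection{The algebra of a family}\label{algebra}
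Choose a positive divisor $N$ of $n$ and integers $\ell_i\ge0$ for $i\in\Z/N$. Write
\[
\ell(i,m)=\ell_i+\ell_{i+1}+\dots+\ell_{i+m-1}.
\]
The number $\ell(i,n)$ does not depend on $i$, and we require that
\begin{equation}\label{weights}
\ell(i,n)=e+2 .
\end{equation}
Two choices will be used:
\begin{itemize}
\item[(I)] $N=n$ and $(\ell_0,\dots,\ell_{n-1})=(0,\dots,0,e+2)$;
\item[(II)] $N=1$ and $\ell_0=(e+2)/n$, when this is an integer.
\end{itemize}

Let $S=\C^{\Z/N}$, with idempotents $1_i$. Define a sheaf of graded algebras $\cB$ with $\cB_0=S\otimes\cO$ by
\[
1_i\,\cB_m=1_i\,\cB_m\,1_{i+m}=\cA_m\otimes\cO(\ell(i,m)),
\]
with multiplication induced from $\cA$. It is generated by $\cB_1$ over $\cB_0$. Put $\cB^e=\cB\otimes_\cO\cB^{\op}$, and let $\cU_k$ be the $S$-bimodule with
\[
1_i\,\cU_k=1_i\,\cU_k\,1_{i+k}=\cW_k\otimes\cO(\ell(i,k)).
\]

\begin{lemma}\label{relative}
The complex $\cB\otimes_S\cU_\bullet\otimes_S\cB$ is a resolution of $\cB$, and
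\[
\sRHom_{\cB^e}(\cB,\cB^e)\cong\cB\otimes\cO(-2)[-n].
\]
\end{lemma}

\begin{proof}
The part of the augmented complex that has degree $m$ and starts at $i$ is the degree $m$ part of the complex in Lemma \ref{bundles}(i), tensored with $\cO(\ell(i,m))$. So it is exact.

By \eqref{weights}, $\omega$ identifies each $1_i\,\cU_n$ with $\cO(2)$. The diagonal map $\cO(2)\to\cU_n\subset\cU_1^{\otimes n}$ sends a local generator to a superpotential for the $S$-bimodule $\cU_1$, and the derivatives of this superpotential span the $\cU_k$. The duality in Theorem \ref{bsw}(i) is given by contraction with the superpotential, so it is $\cO$-linear in the chosen generator. It therefore glues to an isomorphism of complexes
\[
\mathcal{H}om_{\cB^e}(\cB\otimes_S\cU_\bullet\otimes_S\cB,\ \cB^e)\otimes\cO(2)\cong\cB\otimes_S\cU_{n-\bullet}\otimes_S\cB .\qedhere
\]
\end{proof}

\begin{definition}
Let $T=\cO\oplus\cO(1)$. The \emph{algebra of the family} is
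\[
\Gamma=\Gamma(\omega,\ell)=\End_\cB(T\otimes\cB)=H^0(\PP^1,\,T\otimes\cB\otimes T^*).
\]
\end{definition}

The algebra $\Gamma$ has $2N$ vertices $(i,\e)$, where $i\in\Z/N$ and $\e\in\{0,1\}$ labels the summand $\cO(\e)$ of $T$. Write $\Gamma^{(m)}$ for the part coming from $\cB_m$. Its component from $(i,\e)$ to $(i+m,\e')$ is
\begin{equation}\label{pieces}
H^0\bigl(\cA_m\otimes\cO(\ell(i,m)+\e-\e')\bigr).
\end{equation}
The bundle $\cA_m$ is a quotient of a trivial bundle, and $\ell(i,m)+\e-\e'\ge-1$. Hence
\begin{equation}\label{vanish}
H^1(\PP^1,\,T\otimes\cB\otimes T^*)=0 .
\end{equation}

\section{Calabi-Yau and Koszul algebras}\label{koszul}

We use the following standard fact from tilting theory \cite{Ke0}. Suppose that $G$ is a compact generator of the derived category of quasi-coherent modules over a sheaf of algebras on a projective variety, and that $G$ has no higher self-extensions. Then $\RHom(G,-)$ is an equivalence onto the derived category of $\End(G)$, and it takes compact objects to perfect complexes. Complexes that are locally perfect are compact.

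\begin{theorem}\label{cy}
For every regular family $\omega$ and every $\ell$ satisfying \eqref{weights}, the algebra $\Gamma(\omega,\ell)$ is Calabi-Yau of dimension $n+1$.
\end{theorem}

\begin{proof}
Consider sheaves of $\cB$-bimodules on $\PP^1\times\PP^1$, with the left action over the first factor and the right action over the second. Let
\[
G=(T^*\boxtimes T)\otimes(\cB\boxtimes\cB),
\]
with the outer bimodule structure. Then $\RHom(G,M)=\RH((T\boxtimes T^*)\otimes M)$. Since $T$ generates the derived category of $\PP^1$, the object $G$ is a compact generator. By \eqref{vanish} and the K\"unneth formula, $\RHom(G,G)=\Gamma\otimes\Gamma$ is concentrated in degree zero. So $\RHom(G,-)$ is an equivalence onto the derived category of $\Gamma$-bimodules. If $\Delta$ denotes the diagonal, then by \eqref{vanish} this equivalence takes $\Delta_*\cB$ to $\Gamma$.

The diagonal is a Cartier divisor with normal bundle $\cO(2)$, and $\cB\boxtimes\cB$ is flat over $\PP^1\times\PP^1$. So $\Delta_*\cB^e$ has a resolution of length one by locally free bimodules, and
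\[
\sRHom(\Delta_*\cB^e,\ \cB\boxtimes\cB)\cong\Delta_*(\cB^e\otimes\cO(2))[-1].
\]
Together with Lemma \ref{relative}, this shows that $\Delta_*\cB$ is locally perfect. Hence $\Gamma$ is a perfect bimodule. By change of rings and Lemma \ref{relative} again,
\[
\sRHom(\Delta_*\cB,\ \cB\boxtimes\cB)\cong\Delta_*\sRHom_{\cB^e}(\cB,\ \cB^e\otimes\cO(2))[-1]\cong\Delta_*\cB[-n-1],
\]
compatibly with the inner bimodule structure. Therefore
\[
\RHom_{\Gamma^e}(\Gamma,\Gamma^e)\cong\RHom(\Delta_*\cB,G)\cong\RH(T\otimes\cB\otimes T^*)[-n-1]=\Gamma[-n-1].\qedhere
\]
\end{proof}

Next we compute the extensions between the simple modules $S_{i,\e}$ at the vertices.

\begin{proposition}\label{ext}
The graded space $\Ext^*_\Gamma(S_{i,\e},S_{i',\e'})$ is the direct sum of the groups
\begin{equation}\label{extformula}
H^h\bigl(\cW_k^*\otimes\cO(\e-\e'-\ell(i,k))\bigr),\qquad h\in\{0,1\},\quad 0\le k\le n,\quad i+k=i'\text{ in }\Z/N .
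\end{equation}
This group lies in cohomological degree $k+h+\e-\e'$, and it corresponds to generators of the minimal resolution that have degree $k$ for the grading $\Gamma^{(m)}$. In particular, $\Gamma$ has global dimension $n+1$.
\end{proposition}

\begin{proof}
By \eqref{vanish}, the functor $M\mapsto\RH(M\otimes T^*)$ is an equivalence between the derived categories of right $\cB$-modules and right $\Gamma$-modules. The same holds for graded modules. Let $\cO_i=1_i(\cB/\cB_{>0})$. The cohomology of $\cO$, $\cO(-1)$ and $\cO(-2)$ shows that the equivalence takes $\cO_i(-\e)[\e]$ to $S_{i,\e}$, where $(-\e)$ denotes the twist by $\cO(-\e)$.

The module $\cO_i$ has the resolution $1_i\,\cU_\bullet\otimes_S\cB$. When we apply $\mathcal{H}om_\cB(-,\cO_{i'})$ to it, the differentials vanish, and the $k$-th term lies in internal degree $k$. Taking cohomology on $\PP^1$ gives \eqref{extformula}.

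By Theorem \ref{cy} the global dimension is at most $n+1$. For $k=n$ and $\e=\e'$ the group \eqref{extformula} contains $H^1(\cO(-2))\ne0$, in degree $n+1$.
\end{proof}

In case (I) we have $\ell(i,m)=(e+2)w$, where $w=w(i,m)$ is the number of integers in $\{i,\dots,i+m-1\}$ that are congruent to $n-1$ modulo $n$. We regrade $\Gamma$ by placing \eqref{pieces} in degree
\begin{equation}\label{level}
m+w+\e-\e' .
\end{equation}

\begin{theorem}\label{kos}
In case (I), the algebra $\Gamma$ with the grading \eqref{level} is Koszul. Hence $\Gamma\cong\cD(\Omega,n-1)$ for a regular superpotential $\Omega$ of degree $n+1$ on a quiver with $2n$ vertices.
\end{theorem}

\begin{proof}
The number \eqref{level} is additive under multiplication. It is at most $0$ in three situations:
\begin{itemize}
\item $m=0$ and $\e=\e'$, where \eqref{pieces} is spanned by an idempotent;
\item $m=0$ and $(\e,\e')=(0,1)$;
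\item $m=1$, $w=0$ and $(\e,\e')=(0,1)$.
\end{itemize}
In the last two, \eqref{pieces} is the space of sections of a sum of copies of $\cO(-1)$, so it vanishes. Thus $\Gamma$ is non-negatively graded with $\Gamma_0=\C^{2n}$.

The group \eqref{extformula} has internal degree $k+w+\e-\e'$, where $w=w(i,k)$ is $0$ or $1$ because $k\le n$. So we must show that it vanishes unless $h=w$. By Lemma \ref{bundles}(ii), the bundle in \eqref{extformula} is a sum of line bundles of degrees
\[
b+\e-\e'-(e+2)w,\qquad 0\le b\le e .
\]
If $w=0$, these degrees are at least $-1$, so $H^1=0$. If $w=1$, they are at most $-1$, so $H^0=0$. Hence $\Gamma$ is Koszul. The last statement follows from Theorem \ref{cy} and Theorem \ref{bsw}(ii).
\end{proof}

\section{Noetherianity and growth}\label{growth}

As in \cite{ASZ}, an algebra $\Lambda$ is \emph{universally noetherian} if $\Lambda\otimes R$ is right noetherian for every right noetherian algebra $R$, and likewise on the left. Tensor products of such algebras are again universally noetherian. Recall also that a non-negatively graded ring is right noetherian once its graded right ideals are finitely generated.

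\begin{proposition}\label{noeth}
Suppose that every point of $\PP^1$ has arbitrarily small affine neighbourhoods $U$ such that $\cA(U)$ is universally noetherian. Then $\Gamma(\omega,\ell)$ is universally noetherian.
\end{proposition}

\begin{proof}
The opposite algebra of $\Gamma$ arises from the opposite family in the same way, so we treat only right ideals. Let $R$ be right noetherian. Cover $\PP^1$ by finitely many $U$ as in the statement on which $\cO(1)$ is trivial. On each of them $\cB(U)$ is a finite module over a diagonally embedded copy of $\cA(U)$, so $\cB(U)\otimes R$ is right noetherian.

Put $P=T\otimes\cB\otimes R$, so that $\End(P)=\Gamma\otimes R$. Let $I\subset\Gamma\otimes R$ be a right ideal, graded with respect to $m$. Let $\cI\subset P$ be the sum of the images of the homogeneous elements of $I$. Finitely many elements $\gamma_1,\dots,\gamma_q$ of $I$ suffice to generate $\cI$. Omitting degree shifts, we obtain an exact sequence of graded $\cB\otimes R$-modules
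\[
0\to\cK\to P^{\oplus q}\xrightarrow{(\gamma_j)}\cI\to0,
\]
and $\cK$ is locally finitely generated.

Choose $m_0$ such that $\cK_m=\cK_{m_0}\cB_{m-m_0}$ for all $m\ge m_0$. The sheaf $\cK_{m_0}$ is generated over $R$ by a coherent $\cO$-module, so it is a quotient of a sum of copies of $\cO(-a)\otimes R$ for some $a$. The bundle $\cB_{m-m_0}$ is a quotient of a sum of line bundles of degrees at least $(e+2)\lfloor(m-m_0)/n\rfloor$. Since $H^1$ is right exact on a curve, it follows that $H^1(\cK_m\otimes T^*)=0$ for $m\gg0$.

So in large degrees, the right ideal generated by the $\gamma_j$ equals $H^0(\cI\otimes T^*)$, which contains $I$. Each of the finitely many remaining graded pieces of $I$ is a submodule of some $\Gamma^{(m)}\otimes R$, and is therefore finitely generated over $R$. Hence $I$ is finitely generated.
\end{proof}

\begin{proposition}\label{prime}
If some fibre $A_p$ is a domain, then $\Gamma(\omega,\ell)$ is prime. More generally, if $A_p^{\otimes j}$ is a domain, then $\Gamma^{\otimes j}\otimes\C[u_1,\dots,u_s]$ is prime for all $s\ge0$.
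\end{proposition}

\begin{proof}
Filter the stalk of $\cA$ at $p$ by powers of the maximal ideal of $\cO_p$. The stalk is free over $\cO_p$ in each degree, so the filtration is separated, and the associated graded ring is a polynomial ring over $A_p$. Hence the stalk is a domain.

The spaces \eqref{pieces} embed multiplicatively in this stalk, after we trivialize $\cO(1)$ near $p$. So if $\alpha$ and $\beta$ are nonzero homogeneous elements running from $v$ to $v'$ and from $v'$ to $v''$, then $\alpha\beta\neq0$. Moreover, any two vertices are joined by a nonzero element, since \eqref{pieces} is nonzero for large $m$. Thus $\alpha\Gamma\beta\ne0$ for all nonzero homogeneous $\alpha,\beta$, and $\Gamma$ is prime.

For the second statement, apply the same argument to the stalk of $\cA^{\boxtimes j}\otimes\C[u_1,\dots,u_s]$ at the point $(p,\dots,p)\in(\PP^1)^j$.
\end{proof}

\begin{proposition}\label{gk}
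We have
\[
\dim\Gamma^{(m)}=4\sum_{i\in\Z/N}\bigl((\ell(i,m)+1)\rk\cA_m+\deg\cA_m\bigr).
\]
In particular, if $n=\dim V=3$ and $e>0$, then
\begin{equation}\label{degree}
\deg\cA_m=e\left(3\binom{m+3}{5}-\binom{m+2}{5}\right)\sim\frac{e\,m^5}{60},
\end{equation}
and $\GK\Gamma=6$.
\end{proposition}

\begin{proof}
The first formula is Riemann-Roch on $\PP^1$, applied to \eqref{pieces} and combined with \eqref{vanish}. If $n=\dim V=3$, Lemma \ref{bundles}(ii) gives
\[
\cW_1=\cO^3,\qquad \cW_2\cong\cO(-e)^3,\qquad \cW_3\cong\cO(-e).
\]
So $r(t)=(1-t)^3$ and $\delta(t)=-3et^2+et^3$. By Lemma \ref{bundles}(iii),
\[
\sum_m(\deg\cA_m)\,t^m=\frac{e\,(3t^2-t^3)}{(1-t)^6},
\]
which is \eqref{degree}. The terms $(\ell(i,m)+1)\rk\cA_m$ have order $m^3$, so $\dim\Gamma^{(m)}$ has order exactly $m^5$. The algebra $\Gamma$ is finitely generated, because $\Ext^1$ between its simple modules is finite-dimensional by Proposition \ref{ext}. Hence $\GK\Gamma=6$.
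\end{proof}

\section{Sklyanin algebras}\label{sklyanin}

It remains to find a noetherian family of positive degree. Let $V$ have basis $x,y,z$. For $(a:b:c)\in\PP^2$, consider the superpotential
\begin{equation}\label{sklypot}
a(xyz+yzx+zxy)+b(xzy+zyx+yxz)+c(x^3+y^3+z^3).
\end{equation}
Its derivation-quotient algebra is the Sklyanin algebra with relations
\[
ayz+bzy+cx^2=azx+bxz+cy^2=axy+byx+cz^2=0 .
\]
Let $\Sigma\subset\PP^2$ be the set of $21$ points consisting of
\begin{itemize}
\item the three coordinate points,
\item the nine points with $a^3=b^3=c^3$, and
\item the nine points with $abc=a^3+b^3+c^3=0$.
\end{itemize}
Outside $\Sigma$, the equation
\begin{equation}\label{hesse}
abc\,(x^3+y^3+z^3)=(a^3+b^3+c^3)\,xyz
\end{equation}
defines a member $E$ of the Hesse pencil, so $E$ is a smooth cubic or a triangle. We use the following results of Artin, Tate and Van den Bergh.

\begin{theorem}[{\cite[\S1, Theorem 6.8]{ATV}}]\label{atv}
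Let $(a:b:c)\notin\Sigma$, and let $A$ be the corresponding Sklyanin algebra.
\begin{itemize}
\item[(i)] The algebra $A$ is Artin-Schelter regular with Hilbert series $(1-t)^{-3}$. In particular, the superpotential \eqref{sklypot} is regular.
\item[(ii)] The zero scheme of the relations in $\PP^2\times\PP^2$ is the graph of an automorphism $\sigma$ of $E$.
\item[(iii)] Put $L=\cO_E(1)$ and $L_m=L\otimes\sigma^*L\otimes\dots\otimes(\sigma^{m-1})^*L$. The natural map from $A$ to the twisted homogeneous coordinate ring $\bigoplus_mH^0(E,L_m)$ is surjective. Its kernel is $gA=Ag$ for an element $g$ of degree $3$.
\end{itemize}
\end{theorem}

By (i), every morphism $(a:b:c):\PP^1\to\PP^2\setminus\Sigma$, given by binary forms of degree $e$, defines a regular family of degree $e$. We call this a \emph{Sklyanin family}.

\begin{example}\label{line}
The line $(a:b:c)=(s_0:s_1:2s_0+3s_1)$ avoids $\Sigma$. It meets $abc=0$ in the points $(0:1:3)$, $(1:0:2)$ and $(3:-2:0)$. None of these is a coordinate point or satisfies $a^3+b^3+c^3=0$. A point with $a^3=b^3=c^3$ would give a cube root of unity $\zeta$ with $|2+3\zeta|=1$, whereas $|2+3\zeta|^2$ is $25$ or $7$. Composing this line with self-maps of $\PP^1$, we obtain Sklyanin families of every degree $e\ge1$.
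\end{example}

\begin{lemma}\label{sklynoeth}
For a Sklyanin family, $\cA(U)$ is universally noetherian for every sufficiently small affine open set $U\subset\PP^1$.
\end{lemma}

\begin{proof}
Passing to the opposite algebra exchanges $a$ and $b$, so we again treat only right ideals. Let $\cE\subset U\times\PP^2$ be defined by \eqref{hesse}. It is flat over $U$, and its fibres are the curves $E$.

Let $Z\subset U\times\PP^2\times\PP^2$ be the zero scheme of the relations. With respect to either copy of $\PP^2$, the relations are given by a $3\times3$ matrix whose determinant defines \eqref{hesse}. So both projections map $Z$ to $\cE$. They are isomorphisms on fibres by Theorem \ref{atv}(ii). Since $Z$ is proper and $\cE$ is flat over $U$, they are isomorphisms. Thus $Z$ is the graph of an automorphism $\sigma$ of $\cE$ over $U$. Define $L$ and $L_m$ on $\cE$ as before, and let
\[
B=\bigoplus_{m\ge0}H^0(\cE,L_m),\qquad \alpha\cdot\beta=\alpha\otimes(\sigma^m)^*\beta\quad\text{for }\alpha\in B_m .
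\]

The fibres of $\cE$ are reduced curves with trivial dualizing sheaf. So a line bundle with positive degree on every component of every fibre has no $H^1$, on the fibres or on $\cE$. It follows that each $B_m$ is projective over $\cO(U)$, and that its formation commutes with passing to fibres. By Theorem \ref{atv}(iii) and Nakayama's lemma, $\cA(U)\to B$ is surjective. The degree $3$ part of its kernel is an invertible module, which is free once $U$ is small enough. If $g$ is a generator, then Nakayama's lemma also shows that the kernel is $g\cA(U)=\cA(U)g$.

Let $R$ be right noetherian. A non-negatively graded ring is right noetherian if its quotient by a homogeneous normal element of positive degree is \cite[Lemma 8.2]{ATV}. So it suffices to show that $B\otimes R$ is right noetherian.

Let $I$ be a graded right ideal of $B\otimes R$. An element of $I_m$ defines a map $L_m^{-1}\otimes R\to\cO_\cE\otimes R$. By the Hilbert basis theorem, the sum $\cI$ of the images of these maps is generated by finitely many of them, say $\gamma_j\in I_{m_j}$. In the exact sequence
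\[
0\to\cK\to\bigoplus_jL_{m_j}^{-1}\otimes R\to\cI\to0,
\]
the sheaf $\cK$ is locally finitely generated. So it is a quotient of a sum of copies of $L^{-q}\otimes R$ for some $q$. For $m>q$, the bundle $L^{-q}\otimes L_m$ has positive degree on every component of every fibre. Since $U$ is affine and the fibres are curves, $H^1$ is right exact on $\cE$. Hence $H^1(\cK\otimes L_m)=0$ for $m>q$.

Now $L_{m_j}^{-1}\otimes L_m=(\sigma^{m_j})^*L_{m-m_j}$. So for large $m$,
\[
I_m\subset H^0(\cI\otimes L_m)=\sum_j\gamma_j\,(B_{m-m_j}\otimes R).
\]
Every $I_m$ is finitely generated over the right noetherian ring $\cO(U)\otimes R$. Hence $I$ is finitely generated.
\end{proof}

\begin{theorem}\label{sklymain}
Let $\omega$ be a Sklyanin family of degree $e\ge1$, and let $\ell$ satisfy \eqref{weights}. Then $\Gamma(\omega,\ell)$ is a universally noetherian prime Calabi-Yau algebra of global dimension $4$ and Gelfand-Kirillov dimension $6$. In case (I) it is Koszul.
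\end{theorem}

\begin{proof}
Since $e\geq1$, the form $c$ vanishes at some point $p$. There $ab\ne0$, so $A_p$ is a skew polynomial ring and hence a domain. Now combine Theorems \ref{cy} and \ref{kos}, Propositions \ref{ext}, \ref{noeth}, \ref{prime} and \ref{gk}, and Lemma \ref{sklynoeth}.
\end{proof}

\begin{example}
In case (I), Proposition \ref{ext} gives the quiver. It has six vertices and the following $24+6e$ arrows:
\[
\begin{array}{c|c|c}
\text{start}&\text{end}&\text{number of arrows}\\ \hline
(i,1),\ i=0,1,2&(i,0)&2\\
(i,\e),\ i=0,1&(i+1,\e)&3\\
(0,0)&(2,1)&3e\\
(2,0)&(0,1)&3(e+2)
\end{array}
\]
For $e=0$ the arrows in the third row disappear. For $e\ge1$ they arise because $\cA_2$ has positive degree.
\end{example}

\begin{proof}[Proof of Theorem \ref{small}]
Take the family of Example \ref{line} in case (II), so that $e=1$, $N=1$ and $\ell_0=1$. By Theorem \ref{sklymain}, we only need to identify the presentation of $\Gamma=\Gamma(\omega,\ell)$.

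Place \eqref{pieces} in degree $2m+\e-\e'$. Then $\Gamma_0=\C^2$. The space $\Gamma_1$ has basis $x,y,z\in H^0(\cA_1)$, running from $0$ to $1$, together with $s_0,s_1\in H^0(\cO(1))$, running from $1$ to $0$. For $k=0,1,2,3$, the bundles $\cW_k^*\otimes\cO(-k)$ are
\[
\cO,\qquad\cO(-1)^3,\qquad\cO(-1)^3,\qquad\cO(-2).
\]
Let $P_0,P_1$ be the indecomposable projective modules, and let $\langle j\rangle$ place a generator in degree $j$. By Proposition \ref{ext}, the minimal resolutions of the simple modules are
\begin{gather*}
0\to P_0\langle6\rangle\to P_1\langle5\rangle^{2}\to P_1\langle3\rangle^{3}\to P_1\langle1\rangle^{3}\to P_0\to S_0\to0,\\
0\to P_1\langle6\rangle\to P_0\langle5\rangle^{3}\to P_0\langle3\rangle^{3}\to P_0\langle1\rangle^{2}\to P_1\to S_1\to0 .
\end{gather*}
So $\Gamma$ is generated by the five arrows, and its ideal of relations is generated by three cubic relations starting at each vertex.

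The six relations in the statement hold in $\Gamma$. The three on the left say that sections of line bundles are central in $\cB$, and the three on the right are the Sklyanin relations. They are linearly independent in $\C Q$, so they generate the ideal of relations.
\end{proof}

\section{Corollaries and Remarks}

We first finish the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Gamma$ be the algebra of Theorem \ref{sklymain} in case (I). By Theorem \ref{kos}, it proves the first statement.

For the second, put $j=(g-d)/2$ and $s=d-4j$, so that $s\ge0$. Consider
\[
\Gamma'=\Gamma^{\otimes j}\otimes\C[u_1,\dots,u_s].
\]
Tensor products preserve the Koszul and Calabi-Yau properties, and the dimensions add. So $\Gamma'$ is Koszul and Calabi-Yau of global dimension $4j+s=d$. It is noetherian because $\Gamma$ is universally noetherian. It is prime by Proposition \ref{prime}, since the tensor powers of a skew polynomial ring are skew polynomial rings. Hilbert series multiply, so $\GK\Gamma'=6j+s=g$.

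Finally, let $M$ be the simple module at a vertex. By the Calabi-Yau property, $\Ext^i_{\Gamma'}(M,\Gamma')$ is nonzero only for $i=d$. So the left side of \eqref{cm} is $d$, while the right side is $g$.
\end{proof}

The next lemma shows that an excess of $2$ is the smallest possible.

\begin{lemma}\label{parity}
If a Koszul Calabi-Yau algebra of dimension $d$ has finite Gelfand-Kirillov dimension $g$, then $g\equiv d\pmod 2$.
\end{lemma}

\begin{proof}
Let $[W_k]$ be the matrix of dimensions of the $S$-bimodule $W_k$, and put $P(t)=\sum_k(-1)^k[W_k]t^k$. The Hilbert series $h(t)$ is the sum of the entries of $P(t)^{-1}$. By Theorem \ref{bsw}(i), $P(t^{-1})=(-t)^{-d}P(t)^{T}$. Hence $h(t^{-1})=(-t)^dh(t)$. The rational function $h$ has a pole of order $g$ at $t=1$, and comparing leading terms there gives $(-1)^g=(-1)^d$.
\end{proof}

Smooth Fano threefolds form finitely many deformation families. Their noncommutative counterparts include the $3$-representation infinite algebras of \cite{HIO} whose preprojective algebras are noetherian. These do not fall into finitely many numerical types, even when the rank of $K_0$ is fixed.

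\begin{corollary}\label{unbounded}
For each $e\ge1$ there is a $3$-representation infinite algebra $\Lambda_e$ with six simple modules, whose preprojective algebra is noetherian and prime. The inverse Auslander-Reiten translation $\nu_3^{-1}$ acts on $K_0(\Lambda_e)\otimes\mathbb{Q}$ by a single unipotent Jordan block of size $6$. The algebras $\Lambda_e$ are pairwise not derived equivalent.
\end{corollary}

\begin{proof}
Take a Sklyanin family of degree $e$ in case (I). Grade $\Gamma$ by the number $w$ in \eqref{level}, with pieces $\Gamma_{[w]}$. The piece $\Lambda_e=\Gamma_{[0]}$ is finite-dimensional. Since $\cU_3$ lies in degree $w=1$, the proof of Theorem \ref{cy} shows that $\Gamma$ is Calabi-Yau with Gorenstein parameter $1$ for this grading.

By \cite[Theorem 3.4]{AIR} (see also \cite{MM}), the degree zero part of such an algebra is $3$-representation infinite, and the algebra is its preprojective algebra. Thus $\Gamma_{[w]}\cong\nu_3^{-w}(\Lambda_e)$. The matrix of dimensions of $\Gamma_{[w]}$ is therefore $\Phi^wC$, where $C$ is the Cartan matrix and $\Phi$ represents $\nu_3^{-1}$ on $K_0$. Both matrices lie in $GL_6(\Z)$.

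For $w\ge1$ and $0\le i,i'\le2$, the entry of $\Phi^wC$ at the vertices $(i,\e),(i',\e')$ is
\[
\bigl((e+2)w+\e-\e'+1\bigr)\binom{m+2}{2}+\deg\cA_m,\qquad m=3w+i'-i .
\]
By \eqref{degree}, this is a polynomial in $w$ with leading term $e(3w)^5/60$. Taking fifth and sixth differences in $w$, we find that every entry of $(\Phi-1)^5\Phi C$ equals $486e$, and that $(\Phi-1)^6=0$. So $\Phi$ is a single Jordan block, and the entries of $(\Phi-1)^5$ have greatest common divisor $486e$. A derived equivalence commutes with $\nu_3$, so it preserves this number.
\end{proof}

For comparison, on a smooth projective threefold the corresponding operator is tensor product with the anticanonical bundle. Its Jordan blocks have size at most $4$.

\begin{remark}
Dimension $4$ is the first in which the construction produces anything new. For $n=2$, a regular superpotential is a nondegenerate skew form. Its determinant is then a nowhere vanishing section of $\cO(e\dim V)$, which forces $e=0$.
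\end{remark}

\begin{remark}\label{onevertex}
Theorem \ref{main} has no analogue on one vertex. There the Hilbert series of a Koszul algebra of global dimension $d$ is the reciprocal of a polynomial of degree $d$, so a finite Gelfand-Kirillov dimension is at most $d$. The reverse inequality remains open, as does the non-Koszul case.

The algebra of Theorem \ref{small} comes close to the non-Koszul case. Its universal graded cover is a connected $\Z$-algebra in the sense of \cite{BP}. It is generated in degree one, has no zero divisors, and is noetherian and Artin-Schelter regular of dimension $4$. It is periodic with period $2$, whereas a connected graded algebra has period $1$. One cannot simply discard a vertex. The corner algebra at either vertex is a connected noetherian domain, and by \eqref{pieces} and \eqref{degree} its Hilbert series is $(1+t^3)/(1-t)^6$. The reciprocal of this series is not a polynomial, so the corner algebra has infinite global dimension.
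\end{remark}

\end{document}
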